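\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathrsfs,enumitem,hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathscr{A}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\Z}{\mathscr{Z}}
\newcommand{\Sp}{\mathscr{S}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Prof}{\mathrm{Prof}}
\newcommand{\CCAT}{\mathbb{C}\mathrm{at}}
\newcommand{\FF}{\mathbb{F}}
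\newcommand{\SM}{\mathbb{S}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\map}{\mathrm{Map}}
\newcommand{\fun}{\mathrm{Fun}}
\newcommand{\PSh}{\mathrm{PSh}}
\newcommand{\Ver}{\mathrm{Vert}}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Un}{{\textstyle\int}}
\DeclareMathOperator*{\colim}{colim}

\title[The $\infty$-equipments of internal categories]{Existence, uniqueness and recognition of the $\infty$-equipments of internal categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the $\infty$-categories $\E$ with pullbacks whose internal categories and profunctors form an $\infty$-equipment. If $\E$ has a terminal object, this happens if and only if every internal category has a universal geometric realization. When the condition fails, no double $\infty$-category has these objects, arrows and cells. When it holds, composition of profunctors is unique with all of its coherences: given the units, the space of choices is contractible. We then characterize the resulting $\infty$-equipments, and prove a Giraud theorem for those that come from $\infty$-toposes.
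\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\textit{Proarrow equipments} are two-dimensional structures in which weighted colimits and point-wise Kan extensions can be defined and studied abstractly. Ruit \cite{RuitI} introduced their $\infty$-categorical version: an \textit{$\infty$-equipment} is a locally complete double $\infty$-category whose vertical arrows have companions and conjoints. The main existence result of that paper \cite[Proposition 5.22]{RuitI} produces an $\infty$-equipment
$$\CCAT(\E)$$
of categories internal to $\E$, for every $\infty$-category $\E$ with all limits and universal geometric realizations. Blom \cite[Section 5]{Blom} constructs such a double $\infty$-category assuming only pullbacks and universal geometric realizations.

These constructions lead to three questions:
\begin{enumerate}
\item For which $\E$ does the $\infty$-equipment exist?
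\item Could internal profunctors be composed in some other way?
\item Which $\infty$-equipments are of this form?
\end{enumerate}
This article answers them.

\subsection{Existence and uniqueness}
Let $\E$ be any $\infty$-category with pullbacks. The $\infty$-categories $\Cat(\E)$ of internal categories (complete Segal objects) and $\Prof(\E)$ of internal profunctors are always defined. So are the hom-profunctors and the source-target projection, and together they form a reflexive graph
$$\G(\E) = \Bigl(\Cat(\E) \xrightarrow{\;U\;} \Prof(\E) \xrightarrow{\;\pi\;} \Cat(\E)^{\times 2}\Bigr).$$
Ruit's definition of $\CCAT(\E)$ also makes sense in this generality, as a simplicial $\infty$-category extending $\G(\E)$. Call an internal category \textit{bounded} if it maps to a constant one. This is automatic when $\E$ has a terminal object.

\begin{thmintro}\label{thm.A}
For an $\infty$-category $\E$ with pullbacks, the following are equivalent:
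\begin{enumerate}
\item every bounded category $C$ internal to $\E$ has a geometric realization $|C|$, and this colimit is stable under pullback along all maps $Y \to |C|$,
\item $\CCAT(\E)$ is an $\infty$-equipment,
\item there exists a double $\infty$-category whose source-target projection is $\pi$.
\end{enumerate}
If these hold, then every double $\infty$-category as in (3) is equivalent to $\CCAT(\E)$, and the space of double $\infty$-categories with underlying reflexive graph $\G(\E)$ is contractible.
\end{thmintro}

Nothing is assumed in (3) about the composition or the units. Condition (1) is strictly weaker than the hypotheses of Ruit and Blom. It holds for finitely filtered spaces, which lack geometric realizations, and for some presentable categories in which realizations are not universal. It fails for $\E = \infty\Cat$, so that profunctors between complete double $\infty$-categories admit no associative composition compatible with their cells. These examples are in Subsection~\ref{ss.examples}.

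\subsection{Recognition}
An object $x$ of an $\infty$-equipment $\PP$ is \textit{groupoidal} if the vertical mapping $\infty$-categories into $x$ are spaces, and a \textit{core} of $x$ is a coreflection $x^\simeq \to x$ into the groupoidal objects. We write $\PP(x,y)$ for the $\infty$-category of proarrows from $x$ to $y$. The remaining terms in the next statement are recalled in Definition~\ref{def.terms}.

\begin{thmintro}\label{thm.B}
An $\infty$-equipment $\PP$ is equivalent to $\CCAT(\E)$ for an $\infty$-topos $\E$ if and only if it satisfies the following axioms.
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item $\PP_0$ is presentable, and $\PP$ has tabulators, cylinders and cores.
\item An arrow $f$ is an equivalence as soon as $\Ver(\PP)(e,f)$ is an equivalence for all groupoidal $e$.
\item Every monomorphism $d \to x^\simeq$ in the $\infty$-category of groupoidal objects is the core of an injection $y \to x$.
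\item For groupoidal $e$ and $e'$, tabulation is an equivalence from $\PP(e,e')$ to the $\infty$-category of spans $e \leftarrow d \to e'$ with $d$ groupoidal.
\item In each variable, $\PP(-,-)$ carries small colimits to limits and cylinders to arrow $\infty$-categories.
\end{enumerate}
In this case $\E$ is the $\infty$-category of groupoidal objects of $\PP$.
\end{thmintro}

We do not assume that complete Segal objects are effective in $\PP$; this is deduced from the descent axiom (G5). Theorem~\ref{thm.recognition} characterizes the $\infty$-equipments $\CCAT(\E)$ for all $\E$ as in Theorem~\ref{thm.A}. Its axioms are less elementary, since descent is replaced by the existence of collages. Corollary~\ref{cor.aut} shows that $\CCAT(\E)$ determines $\E$ together with its space of automorphisms.

\subsection{Related work}
The implication (1)$\Rightarrow$(2) of Theorem~\ref{thm.A} is reduced to Ruit's theorem by means of a locally cartesian localization, a device from \cite{GepnerKock} and \cite[Section 3]{Hoyois}. Blom \cite[Section 7]{Blom} compares several specific constructions of the double $\infty$-category of correspondences. Our uniqueness statement covers all possible ones. Tabulators in $\infty$-equipments are studied by Ruit in \cite{RuitII}, where they are used to characterize double $\infty$-categories of spans. Lemma~\ref{lem.yoneda} is a variation on the fibrational Yoneda lemma of Street \cite{Street}.

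In the strict setting, Bourke \cite{Bourke} characterized the 2-categories of internal categories. Bicategories and (virtual) double categories of modules were axiomatized through collages by Wood \cite{WoodII}, Carboni--Kasangian--Walters \cite{CKW}, Schultz \cite{Schultz} and Kawase \cite{Kawase}, and our collage axiom follows them. Aleiferi \cite[Section 6.2]{Aleiferi} conjectured a characterization of the double categories of strict internal profunctors. We do not address that conjecture, because our internal categories are complete.

The closest relative of Theorem~\ref{thm.B} is the work of Abell\'an--Martini \cite{AbellanMartini}. They characterize $(\infty,2)$-toposes by descent for all internal (co)cartesian fibrations, and show that the $(\infty,2)$-categories of categories internal to $\infty$-toposes form a coreflective subcategory of these. Theorem~\ref{thm.B} asks for descent of proarrows only, and it recovers the whole double $\infty$-category. The idea of using descent as an axiom goes back to Rezk and Lurie \cite[Section 6.1.3]{HTT}.

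\subsection*{Conventions}
\begin{itemize}
\item We use the terminology of \cite{RuitI}, and enlarge the universe when a large $\infty$-category has to be treated as small.
\item Objects of $\E$ are identified with constant internal categories.
\item A profunctor from $C$ to $D$ is contravariant in $C$ and covariant in $D$. This is opposite to \cite{RuitI}. The two resulting versions of $\CCAT(\E)$ are horizontal opposites of each other, and they are identified by $C \mapsto C^\op$.
\end{itemize}

\section{Preliminaries}

\subsection{Cartesian and cocartesian cells}
Let $\PP$ be a double $\infty$-category, i.e.\ a Segal object in $\infty\Cat$. We write $U : \PP_0 \to \PP_1$ for the degeneracy and $G \circ F$ for the horizontal composite of $F : x \to y$ and $G : y \to z$. A cell lies \textit{over} $(f,g)$ if its left and right boundaries are $f$ and $g$. The \textit{underlying reflexive graph} $\PP_{\leq 1}$ is the restriction to $\Delta_{\leq 1}^\op$. It amounts to the factorization $\PP_0 \to \PP_1 \to \PP_0^{\times 2}$ of the diagonal.

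\begin{theorem}[{\cite[Theorem 5.15, Corollary 5.18]{RuitI}}]\label{thm.cells}
The projection $\PP_1 \to \PP_0^{\times 2}$ is a cartesian fibration if and only if it is a cocartesian fibration, if and only if all vertical arrows $f$ have companions $f_\circledast$ and conjoints $f^\circledast$. In this case the cartesian (resp.\ cocartesian) cells are obtained by horizontal pasting with the counits (resp.\ units) of companions and conjoints, so that
$$(f,g)^*F \simeq g^\circledast \circ F \circ f_\circledast, \qquad (f,g)_!F \simeq g_\circledast \circ F \circ f^\circledast.$$
\end{theorem}

Associativity and the triangle identities give three consequences for such $\PP$.
\begin{enumerate}[label=(E\arabic*)]
\item We have $(f,1)_!(1,g)^*F \simeq (1,g)^*(f,1)_!F$.
\item The operation $G \circ (-)$ preserves cartesian and cocartesian cells over $(f,1)$. Symmetrically, $(-) \circ F$ preserves those over $(1,g)$.
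\item The cell $U_f$ factors as a cocartesian cell over $(1,f)$ followed by a cartesian cell over $(f,1)$. The same is true with $(1,f)$ and $(f,1)$ exchanged.
\end{enumerate}

\subsection{Modules and profunctors}
Let $\E$ be an $\infty$-category with pullbacks. A simplicial object $C$ of $\E$ is an \textit{internal category} if $\map(e,C_\bullet)$ is a complete Segal space for all $e \in \E$. We abbreviate $\K = \Cat(\E)$, which again has pullbacks.

\begin{construction}
We define simplicial $\infty$-categories
$$\CCAT(\E) \subset \MM(\E) \subset \SM(\E) \subset \FF(\E), \qquad \FF(\E)_n = \fun((\Delta_{/[n]})^\op, \E),$$
each level-wise full in the next. We write $M(i_0, \dotsc, i_k)$ for the value of $M \in \FF(\E)_n$ at the map $[k] \to [n]$ with these values.
\begin{itemize}
\item $\SM(\E)_n$ consists of the \textit{Segal modules}, for which each $M(i_0, \dotsc, i_k)$ is the iterated fiber product of the $M(i_{r-1}, i_r)$ over the $M(i_r)$.
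\item $\MM(\E)_n$ consists of the Segal modules whose restrictions to the vertices of $[n]$ are internal categories.
\item $\CCAT(\E)_n$ consists of those $M \in \MM(\E)_n$ that are \textit{Conduch\'e}: for all $i \leq j \leq l$, the object $M(i,l)$ is the realization of the \textit{bar construction} $[k] \mapsto M(i, j, \dotsc, j, l)$, in which $j$ occurs $k+1$ times.
\end{itemize}
We put $\Prof(\E) = \MM(\E)_1$ and $\G(\E) = \MM(\E)_{\leq 1}$, and write $\Prof(C,D)$ for the fibers of $\pi$.
\end{construction}

\begin{theorem}[{\cite[Propositions 4.4 and 5.22, Lemma 4.8, Corollary 4.11]{RuitI}}]\label{thm.ruit}
Suppose that $\E$ has all limits and universal geometric realizations. Then $\CCAT(\E)$ is an $\infty$-equipment, and all Segal modules over $[0]$ and $[1]$ are Conduch\'e. If $M \in \SM(\E)_2$, then the left Kan extension $M^c$ of the restriction of $M$ to the maps with convex image is a Segal module that is Conduch\'e.
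\end{theorem}

The Yoneda embedding reflects colimits. Applying the theorem to $\PSh(\E)$ therefore gives $\CCAT(\E)_{\leq 1} = \G(\E)$ for every $\E$ with pullbacks.

We have $\MM(\Sp)_n \simeq \infty\Cat_{/[n]}$, naturally in $[n]$; see the proof of \cite[Proposition 4.21]{RuitI}. By the Yoneda lemma, $\MM(\E)_n$ is thus the full subcategory of $\fun(\E^\op, \infty\Cat_{/[n]})$ on the presheaves $e \mapsto M[e]$ for which
$$e \mapsto \map_{/[n]}([k], M[e])$$
is representable for every $[k] \to [n]$. The degeneracy $\K \to \MM(\E)_n$ becomes $C \mapsto C \times [n]$. It has a right adjoint $T$, given by
$$TM[e] = \fun_{/[n]}([n], M[e]).$$
This presheaf is an internal category, because its spaces of objects and arrows are representable. For the arrows, decompose $[1] \times [n]$ into simplices to get an iterated pullback of values of $M$.

\begin{proposition}\label{prop.prof}
The functor $F \mapsto (C \leftarrow TF \to D)$ identifies $\Prof(\E)$ with the full subcategory of spans in $\K$ that are point-wise two-sided discrete fibrations. Moreover:
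\begin{enumerate}
\item $\pi$ is a cartesian fibration, and a cell $F \to F'$ is cartesian if and only if $F(0,1) \to F(0) \times_{F'(0)} F'(0,1) \times_{F'(1)} F(1)$ is an equivalence,
\item the counit $U_{TF} \to F$ is cocartesian,
\item for $e,e' \in \E$, $\Prof(e,e')$ is the $\infty$-category $\E_{/(e,e')}$ of spans in $\E$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $\E = \Sp$, the first claim is the equivalence between correspondences and two-sided discrete fibrations \cite[Section 4.1]{AyalaFrancis}. The general case follows point-wise, since $(TF)_0 = F(0,1)$. Two-sided discrete fibrations are stable under base change, and a map of profunctors with fixed source and target is invertible if it is so at $(0,1)$. This gives (1). A cell $U_{TF} \to F'$ is the same as a map $TF \to TF'$, so (2) restates full faithfulness. Finally, a span between spaces is a two-sided discrete fibration if and only if its apex is a space, which gives (3).
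\end{proof}

\begin{lemma}\label{lem.bar}
Let $E \to D$ be a map of simplicial objects, where $D$ is an internal category. If the first vertex (or the last vertex) induces equivalences $E_k \simeq E_0 \times_{D_0} D_k$ for all $k$, then $E$ is an internal category. The bar constructions of any $M \in \MM(\E)_n$ are bounded internal categories.
\end{lemma}
\begin{proof}
We may assume that $\E = \Sp$ and use the first vertex. The Segal condition follows from
$$E_1 \times_{E_0} E_{k-1} \simeq E_1 \times_{D_0} D_{k-1} \simeq E_0 \times_{D_0} D_k \simeq E_k.$$
The invertible arrows of $E$ lie over those of $D$, and hence in the union of components $E_1 \times_{D_1} D_0 \simeq E_0$ of $E_1$. So $E$ is complete.

The bar construction is the fiber product of $M(i,j,\dotsc,j)$ and $M(j,\dotsc,j,l)$ over $M(j,\dotsc,j)$. The first claim applies to both factors, and the fiber product maps to $M(i)$.
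\end{proof}

\subsection{Nerves}
For a simplicial $\infty$-category $\Q$, write $\Un\Q \to \Delta^\op$ for its cocartesian unstraightening. This is the oplax colimit of $\Q$ by \cite[Theorem 7.4]{GHN}, which means that
\begin{equation}\label{eq.oplax}
\map(\Q, \FF(\A)) \simeq \map(\Un\Q, \A)
\end{equation}
for every $\infty$-category $\A$. A functor $R$ on the right corresponds to the map that sends $M \in \Q_n$ to $\alpha \mapsto R(\alpha^*M)$. The same holds with $\Delta_{\leq 1}$ in place of $\Delta$, compatibly with restriction.

\begin{construction}\label{con.nerve}
Let $\A \subset \Q_0$ be a full subcategory with pullbacks. Since $[0]$ is initial in $\Delta^\op$, we have $\map_{\int\Q}(a,M) \simeq \map_{\Q_k}(s^*a, M)$ for $a \in \A$ and $M \in \Q_k$, where $s : [k] \to [0]$. Suppose that these presheaves on $\A$ are representable. Then $\A \subset \Un\Q$ has a right adjoint. The corresponding map $N : \Q \to \FF(\A)$ is the \textit{$\A$-nerve}, and it satisfies
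$$\map_\A(a, NM(\alpha)) \simeq \map_{\Q_k}(s^*a, \alpha^*M), \qquad \alpha : [k] \to [n].$$
If $\Q$ is a double $\infty$-category, then the right-hand side satisfies the Segal conditions in $\alpha$. In that case it suffices to check representability for $k \leq 1$, and $N$ lands in $\SM(\A)$.
\end{construction}

\begin{example}\label{ex.nerves}
The $\E$-nerve of $\MM(\E)$ is the inclusion into $\SM(\E)$, because $\id_{[k]}$ is initial in $(\Delta_{/[k]})^\op$. Its $\K$-nerve is the map
$$\tau : \MM(\E) \to \SM(\K), \qquad \tau M(\alpha)[e] = \fun_{/[n]}([k], M[e]).$$
The functor $(-)_0 : \K \to \E$ is right adjoint to $\E \subset \K$. Since right adjoints compose, it carries $\tau$ to the inclusion $\MM(\E) \subset \SM(\E)$.
\end{example}

\section{Existence}

In this section we prove the equivalence of the three conditions in Theorem~\ref{thm.A}. The implication (2)$\Rightarrow$(3) is clear.

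\subsection{Necessity}
We need a lemma to make up for the possible lack of products in $\E$.

\begin{lemma}\label{lem.initial}
Let $\Z$ be a non-empty $\infty$-category with pullbacks. If $\Z_{/(z,z')}$ has an initial object for all $z,z' \in \Z$, then so does $\Z$.
\end{lemma}
\begin{proof}
Call $r$ \textit{locally initial} if $\id_r$ is initial in $\Z_{/r}$. The apex of an initial span is locally initial. If $r$ is locally initial, then any map $r \to w$ is initial in $\Z_{/w}$, because composition with it is left adjoint to pullback. Hence every map between locally initial objects is an equivalence. It follows that every span with locally initial apex is initial, as it receives a map from the initial span.

Fix a locally initial $r$, and let $w$ be arbitrary. A span $r \leftarrow r' \to w$ is then initial if and only if its left leg is an equivalence. So $\map(r,w)$ is the space of initial objects of $\Z_{/(r,w)}$, which is contractible.
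\end{proof}

\begin{proof}[Proof of (3)$\Rightarrow$(1)]
Since $\pi$ is a cartesian fibration, Theorem~\ref{thm.cells} applies to the given double $\infty$-category. Thus $\pi$ is a cocartesian fibration that satisfies (E1).

Let $p : C \to e$ be a map to a constant internal category, and let $F \in \Prof(C,e')$ correspond to a span $C \leftarrow E \to e'$. By Proposition~\ref{prop.prof}, the span $(p,1)_!F \in \E_{/(e,e')}$ is initial among the spans in $\E$ that receive a map from $e \leftarrow E \to e'$. In other words:
\begin{itemize}
\item[$(*)$] $(p,1)_!F$ is the colimit of the simplicial object $E$ in $\E_{/(e,e')}$.
\end{itemize}
For any $q : C \to e'$, the span $C = C \to e'$ is a base change of the identity span of $e'$, so it defines a profunctor $F_q$. Apply $(*)$ to all $p$ and $F_q$. If $C$ is bounded, we find that the $\infty$-category of cocones under $C$ meets the hypotheses of Lemma~\ref{lem.initial}. So $|C|$ exists. In particular, the apex of the colimit in $(*)$ is always $|E|$.

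Now take $p = q : C \to |C|$, and let $g : Y \to |C|$ be a map in $\E$. By $(*)$, $(p,1)_!F_q$ is the identity span of $|C|$. Hence the right leg of $(1,g)^*(p,1)_!F_q$ is an equivalence. On the other hand, $(1,g)^*F_q$ is the span $C \leftarrow C \times_{|C|} Y \to Y$. So the right leg of $(p,1)_!(1,g)^*F_q$ is the canonical map $|C \times_{|C|} Y| \to Y$. By (E1), this map is an equivalence.
\end{proof}

\subsection{Sufficiency}

\begin{lemma}\label{lem.hat}
Suppose that $\E$ satisfies (1). Then there is a fully faithful functor $\E \to \widehat\E$ to a presentable $\infty$-category with universal colimits, which preserves pullbacks and the realizations of bounded internal categories.
\end{lemma}
\begin{proof}
Let $y$ be the Yoneda embedding, and let $W$ be the set of maps $|yC| \to y|C|$ for bounded $C$. Let $\widehat\E \subset \PSh(\E)$ consist of the $W$-local objects, with reflection $\ell$. Representables are local, and $y : \E \to \widehat\E$ has the stated preservation properties.

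The saturated class $\overline W$ generated by $W$ is the left class of a factorization system \cite[Proposition 5.5.5.7]{HTT}. In particular, the units $X \to \ell X$ lie in $\overline W$, and $\ell$ inverts $\overline W$. By (1), the base change of a map in $W$ along $yY \to y|C|$ lies in $W$. Any base change is a colimit of these, and so lies in $\overline W$. Since colimits in $\PSh(\E)$ are universal, the maps all of whose base changes lie in $\overline W$ form a saturated class. Hence $\overline W$ is stable under base change.

Let $B = \ell(\colim B_i)$ be a colimit in $\widehat\E$, and let $A \to B$ be a map in $\widehat\E$. Then $\colim (A \times_B B_i) \to A$ is a base change of a unit, so it is inverted by $\ell$. Thus colimits in $\widehat\E$ are universal.
\end{proof}

\begin{proof}[Proof of (1)$\Rightarrow$(2)]
Theorem~\ref{thm.ruit} shows that $\CCAT(\widehat\E)$ is an $\infty$-equipment. By Lemmas~\ref{lem.bar} and~\ref{lem.hat}, $\CCAT(\E)_n$ is the full subcategory of $\CCAT(\widehat\E)_n$ on the modules with values in $\E$. So the Segal maps of $\CCAT(\E)$ are fully faithful.

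For essential surjectivity, let $M \in \CCAT(\widehat\E)_n$ be such that its restrictions to the edges $\{i,i+1\}$ take values in $\E$. We show that $M(i,l) \in \E$ by induction on $l-i$. If $l - i \geq 2$, then $M(i,l)$ is the realization of the bar construction for $i < i+1 < l$. By induction this is a bounded category internal to $\E$, so its realization lies in $\E$. The Segal conditions now show that all values of $M$ lie in $\E$.

Thus $\CCAT(\E)$ is a double $\infty$-category. Local completeness asks that $\PP_0 \to \PP_{\mathrm{eq}}$ be fully faithful, and this passes to level-wise full subobjects. Finally, $\pi$ is a cartesian fibration, so companions and conjoints exist.
\end{proof}

\subsection{Examples}\label{ss.examples}
In the presence of enough coproducts, the realization hypothesis of Ruit and Blom is necessary.

\begin{corollary}\label{cor.extensive}
Suppose that $\E$ has finite limits and countable coproducts that are disjoint and universal. Then $\CCAT(\E)$ is an $\infty$-equipment if and only if $\E$ has universal geometric realizations. In this case $\E$ also has universal pushouts.
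\end{corollary}
\begin{proof}
Assume (1). Let $I$ be a countable category whose isomorphisms are identities, such as $\Delta^\op$ or the shape of a pushout. Taking coproducts of the terminal object is a left exact functor from countable sets to $\E$, so we may view $I$ as an internal category. For $X : I \to \E$, consider the simplicial replacement
$$C_k = \coprod_{i_0 \to \dotsb \to i_k} X(i_0) \simeq C_0 \times_{I_0} I_k.$$
This is an internal category by Lemma~\ref{lem.bar}. It has the same cocones as $X$ by the Bousfield--Kan formula, and its formation commutes with base change. So $X$ has a universal colimit. The converse is immediate from Theorem~\ref{thm.A}.
\end{proof}

\begin{example}
The pushout $[2] = [1] \cup_{[0]} [1]$ in $\infty\Cat$ is not stable under pullback along $\{0 \leq 2\} \to [2]$. Hence no double $\infty$-category has $\Prof(\infty\Cat) \to \Cat(\infty\Cat)^{\times 2}$ as its source-target projection.
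\end{example}

\begin{example}
Let $\E \subset \fun(\mathbb{N}, \Sp)$ consist of the \textit{finitely filtered spaces}, the sequences in which almost all maps are equivalences. It is closed under finite limits. If $C$ is an internal category, then $C_0$ and $C_1$ are constant from some stage on, and all $C_k$ are constant from the same stage on. So the point-wise realization of $C$ lies in $\E$, and it is universal. Thus $\CCAT(\E)$ is an $\infty$-equipment.

However, $\E$ lacks geometric realizations. The evaluation functors on $\E$ have right adjoints $Z \mapsto (Z, \dotsc, Z, *, *, \dotsc)$, so all colimits in $\E$ are point-wise. For the simplicial set $Y = \bigvee_{k \geq 1} \Delta^k/\partial\Delta^k$, the sequences $n \mapsto (\mathrm{sk}_n Y)_k$ form a simplicial object of $\E$. Its point-wise realization is not eventually constant.
\end{example}

\begin{example}\label{ex.additive}
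A group object in $\infty\Cat$ is an $\infty$-groupoid. So if $\E$ is additive with finite limits, then all internal categories are constant and (1) holds. The proarrows of $\CCAT(\E)$ are then just spans.

This applies to the presentable category of abelian groups without elements of order $4$, in which realizations are not universal. Indeed, the \v{C}ech nerve of $\mathbb{Z} \to \mathbb{Z}/4$ has realization $\mathbb{Z}/2$ in this category. Its pullback along $0 \to \mathbb{Z}/2$ is the \v{C}ech nerve of $2\mathbb{Z} \to 2\mathbb{Z}/4\mathbb{Z}$, whose realization is not zero.
\end{example}

\section{Uniqueness}

We now prove the remaining assertions of Theorem~\ref{thm.A}. Whenever $\CCAT(\E)$ is an $\infty$-equipment, we write $\otimes$ for its horizontal composition.

\subsection{Comparing composition laws}

\begin{construction}\label{con.zigzag}
Suppose that $\CCAT(\E)$ is an $\infty$-equipment. Let $F \in \Prof(C,D)$ have the span $(p,q)$, and let $U_{TF} \to Q_F$ be a cocartesian cell over $(1,q)$. Factoring $U_q$ and the counit $U_{TF} \to F$ through this cell gives a zigzag
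$$U_D \longleftarrow Q_F \longrightarrow F.$$
The left cell is cartesian over $(q,1)$ by (E3). The right cell is cocartesian over $(p,1)$ by Proposition~\ref{prop.prof}(2). The zigzag is natural in $F \in \Prof(\E)$, since (co)cartesian lifts in functor $\infty$-categories are formed point-wise.
\end{construction}

\begin{proposition}\label{prop.comparison}
Let $\PP$ be a double $\infty$-category, and let $\Phi : \PP \to \SM(\E)$ be a simplicial map that restricts to an equivalence $\PP_{\leq 1} \simeq \G(\E)$. Then $\Phi$ is an equivalence onto $\CCAT(\E)$.
\end{proposition}
\begin{proof}
We identify $\PP_{\leq 1}$ with $\G(\E)$. By the previous section, $\CCAT(\E)$ is an $\infty$-equipment. The map $\Phi$ lands in $\MM(\E)$. It suffices to show that $\Phi_2$ lands in the Conduch\'e modules. For then $\Phi$ is a functor $\PP \to \CCAT(\E)$ of double $\infty$-categories that is an equivalence in degrees $0$ and $1$.

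For $M \in \MM(\E)_2$, form the counit $M^c \to M$ of Theorem~\ref{thm.ruit} in $\widehat\E$. It is an equivalence over the edges $\{0,1\}$ and $\{1,2\}$, so $M^c \in \CCAT(\E)_2$. The module $M$ is Conduch\'e if and only if this counit is also an equivalence over $\{0,2\}$. Taking $M = \Phi(F,G)$ for a composable pair and restricting to $\{0,2\}$, we get a map
$$\lambda_{F,G} : G \otimes F \to G \circ F$$
over the identities, natural in $(F,G) \in \PP_2$. We must show that it is invertible.

This holds for $F = U_D$, because $\Phi(U_D,G)$ is then a degeneracy of $G$. Now apply $\lambda_{-,G}$ to the zigzag of Construction~\ref{con.zigzag}. By (E2), applied to both double $\infty$-categories, $G \otimes (-)$ and $G \circ (-)$ carry its left cell to a cartesian cell and its right cell to a cocartesian cell. Hence $\lambda_{F,G} \simeq (p,1)_!(q,1)^*\lambda_{U_D,G}$ is invertible.
\end{proof}

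\begin{proposition}\label{prop.units}
If the source-target projection of a double $\infty$-category $\PP$ is $\pi$, then $\PP_{\leq 1}$ is equivalent to $\G(\E)$.
\end{proposition}
\begin{proof}
Again $\CCAT(\E)$ is an $\infty$-equipment. Write $V$ for the unit of $\PP$. Both $U$ and $V$ are lifts of the diagonal $\K \to \K^{\times 2}$ along $\pi$, and so is $H = U \circ U$. Consider the two endofunctors
$$F \mapsto U_D \circ F, \qquad F \mapsto H_D \otimes F \qquad (F : C \to D)$$
of $\Prof(\E)$ over $\K^{\times 2}$. Both carry $U$ to $H$. By (E2), both preserve cartesian and cocartesian cells over $(f,1)$. So Construction~\ref{con.zigzag} identifies each of them with $F \mapsto (p,1)_!(q,1)^*H_D$, naturally in $F$.

Precomposing with $V$ gives $H \otimes V \simeq U \circ V \simeq U$ as lifts of the diagonal. The mirror image of this argument gives $V \otimes H \simeq V \circ U \simeq U$. Therefore $H \otimes (-)$ is an autoequivalence of $\Prof(\E)$ over $\K^{\times 2}$, with inverse $V \otimes (-)$, and it carries $V$ to $U$.
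\end{proof}

\subsection{A Yoneda lemma for modules}
To apply Proposition~\ref{prop.comparison}, we have to construct $\Phi$. The $\E$-nerve of $\PP$ is a candidate, but it is not evident that it restricts to the identity of $\G(\E)$. We will see this by working with $\K$-nerves, which are more rigid.

For $m \in \{0,1\}$, let $I_m = (\Delta_{/[m]})^\op$. Let $\Sigma_m \subset I_m' \subset I_m$ be the full subcategories on the injective maps and on the maps $[k] \to [m]$ with $k \leq 1$, respectively.

\begin{lemma}\label{lem.yoneda}
Let $I$ be $I_m$ or $I'_m$, and let $A = \tau M|I$ for some $M \in \MM(\E)_m$. Let $B : I \to \K$ satisfy the Segal conditions. Suppose that, for each $\beta : [1] \to [m]$, the span $B(\beta|0) \leftarrow B(\beta) \to B(\beta|1)$ is a point-wise two-sided discrete fibration. Then restriction is an equivalence
$$\map(A,B) \xrightarrow{\;\simeq\;} \map(A|\Sigma_m, B|\Sigma_m).$$
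\end{lemma}
\begin{proof}
We view $A$ and $B$ as functors $\E^\op \times I \to \infty\Cat$. The left Kan extension $A^\flat$ of $A|\Sigma_m$ is given by $A^\flat(\alpha) = A(\mathrm{im}\,\alpha)$, and the counit $A^\flat \to A$ consists of degeneracy maps. We must show that $\map(A,B) \to \map(A^\flat,B)$ is an equivalence.

Let $B^\sharp(\beta) = \prod_r B(\beta|r)$ be the right Kan extension of the restriction of $B$ to the vertices. Then $\map(A,B^\sharp) \simeq \map(A^\flat,B^\sharp)$. So we may fix a map $A \to B^\sharp$ and compare the mapping spaces over $B^\sharp$. By the end formula \cite[Proposition 5.1]{GHN}, it suffices to show that
$$\map_{/B^\sharp(\beta)[e']}\bigl(A(\alpha)[e], B(\beta)[e']\bigr) \to \map_{/B^\sharp(\beta)[e']}\bigl(A^\flat(\alpha)[e], B(\beta)[e']\bigr)$$
is an equivalence for every arrow $(e,\alpha) \to (e',\beta)$ of $\E^\op \times I$. Such an arrow includes a map $[l] \to [k]$ over $[m]$, from the domain of $\beta$ to that of $\alpha$.

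By the Segal condition for $B$, both sides are products indexed by the $l$ consecutive edges of $[l]$. So we may assume that $l=1$, and that the map $[1] \to [k]$ selects vertices $i \leq j$. Let $\mathscr{N} \to [1]$ be the correspondence belonging to the two-sided discrete fibration $B(\beta)[e']$. A lift of a functor $(P,Q) : Z \to \mathscr{N}_0 \times \mathscr{N}_1$ to $B(\beta)[e']$ is the same as a natural transformation $P \to Q$ of functors to $\mathscr{N}$. In our situation $Z = \fun_{/[m]}([k],M[e])$, the functor $P$ factors through $\ev_i$, and $Q$ factors through $\ev_j$.

The degeneracy $A^\flat(\alpha)[e] \to Z$ is a composite of elementary degeneracies. Restricting along one of these preserves the form of $(P,Q)$, including the inequality $i \leq j$. So consider the elementary degeneracy
$$s : \fun_{/[m]}([k-1],M[e]) \to Z$$
that repeats a vertex in the positions $t$ and $t+1$. It is fully faithful, with a right adjoint that omits $t+1$ and a left adjoint that omits $t$.
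\begin{itemize}
\item If $i \neq t+1$, then $P$ inverts the counit of the first adjunction. So $P$ is the left Kan extension of $Ps$ along $s$.
\item If $j \neq t$, then $Q$ inverts the unit of the second adjunction. So $Q$ is the right Kan extension of $Qs$ along $s$.
\end{itemize}
Since $i \leq j$, at least one case applies. In either case $\map(P,Q) \to \map(Ps,Qs)$ is an equivalence, as required.
\end{proof}

The \textit{arrow graph} of an $\infty$-category $\A$ is the reflexive graph $\A \to \fun([1],\A) \to \A^{\times 2}$ given by the diagonal and $(\ev_0,\ev_1)$. Taking $\E = \Sp$ and $I = I_0'$ in the lemma gives the following.

\begin{corollary}\label{cor.arrow}
Every map between arrow graphs is induced by its component in degree $0$. In particular, it is an equivalence if that component is. \qed
\end{corollary}

\subsection{The space of composition laws}

\begin{proof}[Proof of the uniqueness statements in Theorem~\ref{thm.A}]
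Write $\G = \G(\E)$. Let $\mathscr{D}$ be the space of double $\infty$-categories $\PP$ equipped with an equivalence $\PP_{\leq 1} \simeq \G$. By Proposition~\ref{prop.units}, it suffices to show that $\mathscr{D}$ is contractible. For $\PP \in \mathscr{D}$, let $X(\PP)$ be the space of extensions of $\tau : \G \to \SM(\K)_{\leq 1}$ to a simplicial map $\PP \to \SM(\K)$.

\textit{Step 1: reduction to an extension problem for functors.} Let $\FF'$ be the reflexive graph $[m] \mapsto \fun(I'_m,\K)$, and let $\rho : \SM(\K)_{\leq 1} \to \FF'$ be restriction. Suppose that $B \in \SM(\K)_m$ and that $\rho B$ lies in the essential image of $\rho\tau$. Applying Lemma~\ref{lem.yoneda} to both $I_m$ and $I'_m$ gives
$$\map(\tau M, B) \simeq \map(\rho\tau M, \rho B)$$
for all $M$. An equivalence $\rho\tau M \simeq \rho B$ thus lifts to a map $\tau M \to B$, which is an equivalence by the Segal conditions. Hence $\rho$ is fully faithful on the modules $B$ of this kind. Every lift of $\rho\tau : \G \to \FF'$ along $\rho$ takes values in these modules, so the space of such lifts is contractible.

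It follows that $X(\PP)$ is the fiber of $\map(\PP,\SM(\K)) \to \map(\G,\FF')$ over $\rho\tau$. Under \eqref{eq.oplax}, the map $\rho\tau$ corresponds to the right adjoint $R : \Un\G \to \K$ of the inclusion, where $\Un\G$ is the full subcategory of $\Un\PP$ on the objects of degree at most $1$. So $X(\PP)$ is the space of functors $R' : \Un\PP \to \K$ that extend $R$ and satisfy the Segal conditions.

\textit{Step 2: $X(\PP)$ is contractible.} Any extension $R'$ of $R$ restricts to the identity on $\K$. It therefore induces maps
$$\map_{\int\PP}(C,M) \to \map_\K(C,R'M), \qquad C \in \K,$$
which are equivalences when $M$ has degree at most $1$. The source satisfies the Segal conditions in $M$. So $R'$ satisfies them if and only if all these maps are equivalences, i.e.\ if and only if $R'$ is right adjoint to $\K \subset \Un\PP$.

This right adjoint exists by Construction~\ref{con.nerve}, and it is the left Kan extension of $\id_\K$. In the same way, $R$ is a left Kan extension of $\id_\K$. By transitivity, $X(\PP)$ is the space of left Kan extensions of $R$ to $\Un\PP$. This is contractible by \cite[Proposition 4.3.2.15]{HTT}.

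\textit{Step 3: conclusion.} Let $Y(\PP)$ be the space of extensions of $\G \subset \SM(\E)_{\leq 1}$ to a simplicial map $\PP \to \SM(\E)$. By Example~\ref{ex.nerves}, composing with $(-)_0 : \K \to \E$ gives a map $X(\PP) \to Y(\PP)$, natural in $\PP \in \mathscr{D}$. By Proposition~\ref{prop.comparison}, $Y(\PP)$ is the space of paths from $\PP$ to $\CCAT(\E)$ in $\mathscr{D}$. So $\colim_\mathscr{D} Y$ is contractible. The identity of $\mathscr{D}$ factors as
$$\mathscr{D} \simeq \colim_\mathscr{D} X \to \colim_\mathscr{D} Y \to \mathscr{D},$$
and hence $\mathscr{D}$ is contractible.
\end{proof}

\begin{remark}
Contractibility fails if the units are not prescribed. For rational vector spaces, $\Prof(\E)$ consists of spans by Example~\ref{ex.additive}. Transporting the double category of spans along $(p,q) \mapsto (p,-q)$ preserves $\pi$, but turns the units into the spans $(\id,-\id)$.
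\end{remark}

\section{Recognition}

We fix an $\infty$-equipment $\PP$, and write $\E \subset \PP_0$ for the full subcategory of groupoidal objects.

\begin{definition}\label{def.terms}
\leavevmode
\begin{itemize}
\item $\PP$ has \textit{tabulators} if $U$ has a right adjoint $T$. The counit equips $TF$ with a span, the \textit{tabulation} of $F$.
\item $\PP$ has \textit{cores} if $\E \subset \PP_0$ has a right adjoint $(-)^\simeq$.
\item An arrow $f$ is an \textit{injection} if the cell $U_f$ is cartesian \cite[Section 6.1]{RuitI}.
\item A \textit{cylinder} on $z$ is an object $\Cyl(z)$ that corepresents $x \mapsto \map_{\PP_1}(U_z,U_x)$. The boundaries of the universal cell and the identity cell of $z$ give arrows $z \rightrightarrows \Cyl(z) \to z$.
\end{itemize}
Applying $\PP(y,-)$ or $\PP(-,y)$ to these arrows, with its functoriality by restriction, yields a reflexive graph of $\infty$-categories. The cylinder clause of (G5) asks that the first be equivalent to the arrow graph of $\PP(y,z)$, and the second to the arrow graph of $\PP(z,y)$ with $\ev_0$ and $\ev_1$ exchanged.
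\end{definition}

\subsection{Arbitrary bases}

\begin{construction}
Suppose that $\PP_0$ has pullbacks and that $\PP$ has tabulators and cores. Then $\E$ has pullbacks, and Construction~\ref{con.nerve} provides an $\E$-nerve $N$ with
$$Nx(0) = x^\simeq, \qquad NF(0,1) = (TF)^\simeq.$$
Up to reversal, the Segal space $\map(e,Nx)$ is $\Ver(\PP)(e,x)$, which is complete. So we have a simplicial map
$$N : \PP \to \MM(\E).$$
It sends a groupoidal object $e$ to the constant internal category $e$. It preserves cartesian cells: apply $\map_{\PP_1}(U_e,-)$ to such a cell and use Proposition~\ref{prop.prof}(1).

Suppose in addition that $N : \PP_0 \to \K = \Cat(\E)$ has a left adjoint $L$, with unit $\eta$. Then $Le \simeq e$ and $\eta_e$ is an equivalence for $e \in \E$. We obtain a map of cartesian fibrations over $\K^{\times 2}$,
$$c : \K^{\times 2} \times_{\PP_0^{\times 2}} \PP_1 \to \Prof(\E), \qquad (X,Y,F) \mapsto (\eta_X,\eta_Y)^*NF,$$
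with fibers $c_{X,Y} : \PP(LX,LY) \to \Prof(X,Y)$. We say that $\PP$ has \textit{collages} if $L$ exists and $c$ is an equivalence.
\end{construction}

\begin{theorem}\label{thm.recognition}
An $\infty$-equipment $\PP$ is equivalent to $\CCAT(\E')$ for some $\infty$-category $\E'$ with pullbacks if and only if $\PP_0$ has pullbacks, $\PP$ has tabulators, cores and collages, and \textup{(G2)} and \textup{(G3)} hold. In this case $N$ is an equivalence $\PP \simeq \CCAT(\E)$.
\end{theorem}
\begin{proof}
In $\CCAT(\E')$, the groupoidal objects are the constant ones, the core of $X$ is $X_0$, and tabulators are given by $T$. The nerve is the identity by Example~\ref{ex.nerves}, which gives collages and (G2). The injections are the point-wise fully faithful functors. For a monomorphism $d \to X_0$, the point-wise full subcategory on $d$ is representable by iterated pullbacks. This gives (G3).

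Conversely, assume the conditions. The double $\infty$-category $[n] \mapsto \K^{\times (n+1)} \times_{\PP_0^{\times (n+1)}} \PP_n$ has source-target projection $\pi$, via $c$. So $\CCAT(\E)$ is an $\infty$-equipment by Theorem~\ref{thm.A}. Fix $X \in \K$.

\textit{The unit $\eta_X$ is point-wise fully faithful.} Factoring $U_{\eta_X}$ through a cartesian cell gives a map $\gamma_X : U_X \to c(U_{LX})$ in $\Prof(X,X)$, natural in $X$. We must show that it is invertible. It is so for constant $X$. Let $i : e \to X$ be the canonical map from $e = X_0$. Naturality identifies $\gamma_X \cdot U_i$ with $c(U_{Li})$, where the dot denotes vertical composition.

By (E3), each of $U_i$ and $U_{Li}$ is a cocartesian cell followed by a cartesian cell. The equivalence $c$ preserves both kinds of cells. Hence both of the induced cells
$$U_e \to (1,i)^*U_X, \qquad U_e \to (1,i)^*c(U_{LX})$$
are cocartesian over $(i,1)$. So $(1,i)^*\gamma_X$ is invertible. Restriction along $i$ does not change the value of a profunctor at $(0,1)$, and therefore $\gamma_X$ is invertible.

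\textit{The unit $\eta_X$ is an equivalence.} A fully faithful functor is a monomorphism on underlying spaces, so $X_0 \to (LX)^\simeq$ is a monomorphism in $\E$. By (G3), it is the core of an injection $m : y \to LX$. Since $N$ preserves units and cartesian cells, $Nm$ is point-wise fully faithful. Its point-wise essential image is that of $\eta_X$. Hence $\eta_X \simeq Nm \cdot \phi$ for an equivalence $\phi : X \to Ny$. The transpose $LX \to y$ of $\phi$ is a section of $m$. So $Nm$ is point-wise essentially surjective, and $\eta_X$ is an equivalence.

Thus $L$ is fully faithful. By (G2), $N : \PP_0 \to \K$ is conservative, so it is an equivalence. Then $c$ is identified with $N : \PP_1 \to \Prof(\E)$, which is therefore an equivalence too. Proposition~\ref{prop.comparison} finishes the proof.
\end{proof}

\begin{corollary}\label{cor.aut}
Let $\E$ and $\E'$ satisfy the conditions of Theorem~\ref{thm.A}. Restriction to groupoidal objects identifies the space of equivalences $\CCAT(\E) \simeq \CCAT(\E')$ with the space of equivalences $\E \simeq \E'$. In particular, $\CCAT(\Sp)$ has a contractible space of automorphisms.
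\end{corollary}
\begin{proof}
Every equivalence $\E \simeq \E'$ lifts, so it suffices to consider the fiber over $\id_\E$. By \eqref{eq.oplax} and Example~\ref{ex.nerves}, an automorphism of $\CCAT(\E)$ with a trivialization on $\E$ gives a right adjoint of $\E \subset \Un\CCAT(\E)$ together with its unit. Conversely, every right adjoint is equivalent to the standard one, and so corresponds to an automorphism. The space of right adjoints with a unit is contractible. For the last claim, an automorphism of $\Sp$ preserves colimits and the terminal object, and so is uniquely equivalent to the identity.
\end{proof}

\subsection{The case of $\infty$-toposes}

\begin{proof}[Proof of Theorem~\ref{thm.B}]
Let $\E$ be an $\infty$-topos. We use the following results of Martini \cite[Section 3 and Theorem 4.5.1]{Martini}. The $\infty$-category $\Cat(\E)$ is presentable and cartesian closed. The $\infty$-category of left fibrations over $X \in \Cat(\E)$ is naturally equivalent to the $\infty$-category $\fun_\E(X,\Omega)$ of internal functors to a large internal category $\Omega$.

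The cylinder on $X$ is $X \times [1]$, so $\CCAT(\E)$ satisfies (G1)--(G4) by Theorem~\ref{thm.recognition} and Proposition~\ref{prop.prof}(3). Correspondences from $C$ to $D$ are naturally equivalent to left fibrations over $C^\op \times D$ \cite[Section 4.1]{AyalaFrancis}. Apply this point-wise. On both sides, representability is equivalent to representability of the presheaf of elements $F(0,1)$. We obtain
$$\Prof(X,Y) \simeq \fun_\E(X^\op \times Y, \Omega),$$
naturally in $X$ and $Y$. The right-hand side carries small colimits in either variable to limits, and products with $[1]$ to arrow $\infty$-categories. This gives (G5).

Conversely, let $\PP$ satisfy (G1)--(G5), and let $\E$ be its $\infty$-category of groupoidal objects.

\textit{$\E$ is an $\infty$-topos.} An object is groupoidal if and only if it is local for all the arrows $\Cyl(z) \to z$. The functor $\Cyl$ is left adjoint to $TU$, so it suffices to let $z$ run through a small set of generators. Hence $\E$ is presentable and contains the terminal object $*$. Being coreflective, it is also closed under colimits. By (G4), the nerve gives equivalences $\PP(e,*) \simeq \E_{/e}$. These are natural in $e$, since $N$ preserves cartesian cells. By (G5), $e \mapsto \E_{/e}$ carries colimits to limits. So $\E$ is an $\infty$-topos \cite[Theorems 6.1.0.6 and 6.1.3.9]{HTT}.

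\textit{The left adjoint $L$ exists.} The objects $e$ and $e \times [1]$, for $e$ in a small set of generators of $\E$, jointly detect equivalences in the presentable $\infty$-category $\K$. So they generate $\K$ under colimits. By the formula for the nerve, $\map(e,N-)$ and $\map(e \times [1],N-)$ are corepresented by $e$ and $\Cyl(e)$. The objects $X$ for which $\map(X,N-)$ is corepresentable are closed under colimits. Hence $L$ exists, and it carries $e \rightrightarrows e \times [1] \to e$ to $e \rightrightarrows \Cyl(e) \to e$.

\textit{$\PP$ has collages.} Fix $Y \in \K$, and suppose that $c_{e,Y}$ is an equivalence for all $e \in \E$. The functors $c_{e,Y}$ and $c_{e \times [1],Y}$ form a map of reflexive graphs. Both graphs are arrow graphs with their ends exchanged, by (G5) for $\PP$ and for $\CCAT(\E)$. So $c_{e \times [1],Y}$ is an equivalence by Corollary~\ref{cor.arrow}. The source and the target of $c_{X,Y}$ both carry colimits in $X$ to limits. Hence $c_{X,Y}$ is an equivalence for all $X$.

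By (G4), this argument applies when $Y$ is constant. The same argument in the second variable then shows that $c_{X,Y}$ is an equivalence for all $X$ and $Y$. Thus $\PP$ has collages, and Theorem~\ref{thm.recognition} gives $\PP \simeq \CCAT(\E)$.
\end{proof}

Since $\E \simeq \PP(*,*)$, we also obtain a characterization of the $\infty$-equipment of $\infty$-categories.

\begin{corollary}
An $\infty$-equipment $\PP$ is equivalent to $\infty\CCAT \simeq \CCAT(\Sp)$ if and only if it satisfies \textup{(G1)--(G5)} and $\PP(*,*) \simeq \Sp$. The equivalence is then unique up to a contractible space of choices. \qed
\end{corollary}

\begin{example}
None of (G3), (G4) and (G5) follows from the other axioms.
\begin{itemize}
\item Take the full sub-equipment of $\infty\CCAT$ on the idempotent complete $\infty$-categories. It is closed under tabulators, cylinders and cores. It satisfies (G5), because idempotent completion does not change $\infty$-categories of profunctors. Only (G3) fails: a full subcategory need not be closed under retracts.
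\item Take posets, with the monotone maps $x^\op \times y \to [1]$ as proarrows. The groupoidal objects are the sets. Only (G4) fails, since tabulations are jointly monic.
\item Take spans of spaces. Every object is groupoidal and $\Cyl(z) \simeq z$. Only the cylinder clause of (G5) fails.
\end{itemize}
\end{example}

\end{document}
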